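\documentclass[aps,prx,onecolumn,nofootinbib,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathds{1}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\pf}{p(\mathrm{past},\mathrm{future})}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Generic quantum circuits saturate the memory ladder at every distance from the light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mid-circuit measurements produce a classical time series, and the size of any
exact model of that series is governed by its memory, the logarithm of the
rank of its joint distribution across a cut in time. For a qubit brickwork
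circuit at infinite temperature with one polarized site, Slim recently showed
that a readout travelling $d$ sites inside the light cone has at most $d+1$
bits of memory, and found numerical witnesses that the bound is attained for
$d\le6$. We prove that it is attained at every $d$. In any local dimension
$q$, almost every gate gives rank exactly $q^{d+1}$ once the past and the
future each contain $7q^2(d+1)^2$ outcomes. A partial swap with a tilted field
is a witness for all $d$ at once. We also prove that for almost every gate a
readout of velocity $0\le v<1$ has a memory of order $(1-v)S$ in a record of
length $S$, which matches the known upper bound up to a constant factor. Exact
hidden Markov models of such records need exponentially many states, even
when the readout stays on one site.
\end{abstract}

\maketitle

\section{Introduction}

A quantum circuit that is measured while it runs emits a record of outcomes.
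To predict the rest of a record from its beginning, a model must carry some
information across the cut between the two. The least dimension of a linear
model that does so is the rank of the matrix $\pf$~\cite{Jaeger}. This rank
also bounds from below the number of states of a hidden Markov model and the
squared Hilbert-space dimension of a quantum
generator~\cite{Monras,RiechersElliott}. This paper determines the rank for
readouts that run parallel to the light cone of a generic brickwork circuit,
and its order of growth for slower readouts.

Upper bounds come from causality. At infinite temperature, a few sites that
move with the light cone evolve under a channel of fixed
dimension~\cite{BKP,SinghDooley}. Slim~\cite{Slim} extended this description to
measurement records and derived a memory ladder for qubits: at displacement
$d$ from the edge of the cone the rank is at most $2^{d+1}$. That work also
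observed that one gate attaining the bound forces almost every gate to attain
it, and found such witnesses in floating-point arithmetic for $d\le6$. It
conjectured saturation for all $d$ and left open the construction of a witness
uniform in $d$. For readouts of velocity $v<1$ it bounded the growth of the
memory by $1-v$ bits per layer and observed growth in short records.

Lower bounds do not follow from counting wires. A tensor network with the
same tensor at every vertex can have a generic rank strictly below its
minimal cut~\cite{Cui,GLW}, and here the tensor is further constrained by
unitarity. Repeated use of one instrument is known to allow complete
tomography when the instrument may be designed freely~\cite{ZF}, but our
instrument is fixed at every $d$ by a single two-site gate. Volume laws for
temporal entanglement in chaotic circuits~\cite{FZB} concern the influence
matrix after a pure-state quench, which is a different object from a classical
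record at infinite temperature.

We supply both missing lower bounds. Almost every gate saturates the ladder
at every displacement and in every local dimension (Theorem~\ref{thm:sat}).
The witness is a partial swap with a tilted field
(Proposition~\ref{prop:wit}). The light-cone channels of partial-swap
circuits are known to be transfer matrices of an integrable
chain~\cite{CHL}. We show that conditioning on the outcomes generates the
action of the whole underlying Yangian algebra, which contains operations that
read and write the co-moving qudits one at a time. For $v<1$, the memory of
almost every gate grows linearly with the length of the record
(Theorem~\ref{thm:slow}). The proof continues the gate outside the unitary
group, to a limit in which the record counts non-intersecting lattice paths.

Section~\ref{sec:law} recalls the record law. Section~\ref{sec:sat} treats
fixed displacement and Sec.~\ref{sec:slow} slower readouts.
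Section~\ref{sec:disc} discusses what the rank does and does not measure.
The longer proofs are in the appendices, and none relies on numerical
computation.

\section{Measurement records in the co-moving frame}
\label{sec:law}

This section restates the framework of Ref.~\cite{Slim} for sites of dimension
$q\ge2$. Site $x_0$ of a chain, the germ, starts in a state $\rho$, and all
other sites start in $\id/q$. The chain is long enough that its ends play no
role. It evolves under a brickwork of copies of one gate $U\in U(q^2)$, and
sites $x_0-1$ and $x_0$ share a gate in the first layer. After layer
$h=1,\dots,S$, site $x_0-h+d(h)$ is measured with the projectors
$\Pi_m=|m\rangle\langle m|$, $m=0,\dots,q-1$. We call $d(h)$ the displacement.
The memory $\mu(S)$ is the maximum over cuts of $\log_2\mathrm{rank}\,\pf$.

Label the gate of layer $h$ on the bond $(x_0-h+2i,\,x_0-h+2i+1)$ by the vertex
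$(i,r)$, with column $i$ and row $r=h-i$. Its left output is an $a$-edge
leading to $(i,r+1)$, and its right output is a $c$-edge leading to $(i+1,r)$.
With $P$ the swap, the gate acts on $c\otimes a$ as $R=PU$. The germ is the
$a$-input of $(0,1)$. A readout at displacement $2i$ acts on the $a$-edge
leaving $(i,h-i)$, and one at displacement $2i+1$ acts on the $c$-edge leaving
the same vertex. Unitarity removes every gate that has no readout in its
future, and every gate that has neither a readout nor the germ in its past.

Let the displacement be a constant $d$, and put $J=\lfloor d/2\rfloor$ and
$N=\lceil d/2\rceil$. The $a$-qudits of the first $N$ columns are never
measured. We number them $1,\dots,N$, write $\cH$ for their Hilbert space, and
set $\rho_*=\rho\otimes(\id/q)^{\otimes(N-1)}$, with $\rho_*=1$ if $N=0$. In
each row a maximally mixed qudit $c$ meets them in turn. For an operator $Y$
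on $c$ define the map
\begin{equation}
L(Y)\sigma=\Tr_c\big[Y_c\,T(\id_c\otimes\sigma)T^{-1}\big],\qquad
T=R_{cN}\cdots R_{c1},\qquad\sigma\in\End\cH .
\label{eq:L}
\end{equation}
Readout $h$ lies in row $h-J$, so the first $J$ readouts precede the germ.

For odd $d$, these $J$ outcomes are uniformly distributed and leave the state
$\rho_*$. Each later outcome $m$ updates the unnormalized state by
\begin{equation}
F_m=L(\Pi_m)/q .
\label{eq:odd}
\end{equation}
For even $d$, the qudit $c$ goes on to meet the measured qudit and is then
discarded. The first $\max(J,1)$ outcomes leave a multiple of
$\rho_*\otimes\Pi_n$, where $n$ is the last of them. Each later outcome $m$
sends $\sigma\otimes\Pi_n$ to $F_{mn}\sigma\otimes\Pi_m$, with
\begin{equation}
F_{mn}=L(D_{mn})/q,\qquad
D_{mn}=\Tr_a\big[(\id\otimes\Pi_n)R^{-1}(\id\otimes\Pi_m)R\big].
\label{eq:even}
\end{equation}
The probability of a record is the trace of the final state.

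We call these co-moving qudits the strip. Its states lie in $\cV=\End\cH$ for
odd $d$ and in $\cV=\bigoplus_n\End\cH\otimes\Pi_n$ for even $d$. In both cases
$\dim\cV=q^{d+1}$, so that
\begin{equation}
\mathrm{rank}\,\pf\le q^{d+1}.
\label{eq:ladder}
\end{equation}
Equality holds exactly when the states left by the past words span $\cV$ and
the functionals defined by the future words span its dual.

\section{Saturation of the memory ladder}
\label{sec:sat}

\begin{theorem}[Saturation at every displacement]
\label{thm:sat}
Fix $q\ge2$ and a germ $\rho\ne\id/q$. For every gate outside a set of Haar
measure zero, every $d\ge0$, and every cut with at least $7q^2(d+1)^2$ outcomes
on each side,
\begin{equation}
\mathrm{rank}\,\pf=q^{d+1}.
\label{eq:sat}
\end{equation}
\end{theorem}

For $q=2$ this is the conjecture of Ref.~\cite{Slim}. The condition on the germ
is necessary for $d\ge1$ (Proposition~\ref{prop:info}).

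\subsection{A witness for all displacements}

Consider the gates
\begin{equation}
U_\theta=(\cos\theta\,P+i\sin\theta\,\id)(\id\otimes u),\qquad u\in U(q).
\label{eq:witness}
\end{equation}
The rotation $u$ has to be tilted with respect to the measurement basis. To
make this precise, put $\gamma_{mn}=|\langle m|u|n\rangle|^2$ and
\begin{equation}
Y_{mn}=\frac{[u\Pi_nu^\dagger,\Pi_m]}{\gamma_{mn}},\qquad
Y_{\rm o}=\Pi_0-\frac{\id}{q},\qquad
Y_{\rm e}=Y_{01}-Y_{00}+u(Y_{10}-Y_{00})u^\dagger .
\label{eq:Y}
\end{equation}
We call $u$ \emph{admissible} if
\begin{enumerate}
\item[(a)] the ratios $\lambda_a/\lambda_b$ of its eigenvalues, over ordered
pairs $a\ne b$, are pairwise distinct;
\item[(b)] the matrix $(\gamma_{mn})$ is invertible and has no zero entry;
\item[(c)] in the eigenbasis of $u$, no off-diagonal entry of $Y_{\rm o}$ or
$Y_{\rm e}$ vanishes.
\end{enumerate}
Admissible rotations with algebraic entries exist for every $q$. For qubits
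one can take
\begin{equation}
u=(\id-i\sigma^x-i\sigma^z)/\sqrt3 .
\label{eq:u}
\end{equation}
Both statements are verified in Appendix~\ref{app:words}.

\begin{proposition}[Uniform witness]
\label{prop:wit}
Let $u$ be admissible and $\rho\neq\id/q$. For each $d$ and each cut as in
Theorem~\ref{thm:sat}, the gate $U_\theta$ satisfies Eq.~\eqref{eq:sat} for all
but finitely many $\theta\in[0,\pi)$. If $u$ and $\rho$ have algebraic entries,
the gate with $\theta=1$ satisfies it for all $d$ and all such cuts.
\end{proposition}

The proof uses the variable $z=i\tan\theta$, in terms of which
$R\propto(\id+zP)(\id\otimes u)$. Equation~\eqref{eq:L} factorizes as
$L(Y)=L_z(Y)G$, where $G$ is conjugation by $u^{\otimes N}$ and $L_z$ is built
from $\id+zP$ alone. Expand
\begin{equation}
L_z(Y)=\Tr Y+z\,C(Y)+z^2K(Y)+O(z^3).
\label{eq:exp}
\end{equation}
Here $C(Y)\sigma=[\sum_iY_i,\sigma]$ rotates all qudits together, while $K(Y)$
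couples each qudit to those that $c$ met earlier. Let $\cG$ be the span of the
identity map and of all $C(Y)$ and $K(Y)$ with $Y$ traceless. Let $\cG^n$ be the
span of products of $n$ elements of $\cG$.

\begin{lemma}[Reading and writing the strip]
\label{lem:yang}
Let $N\ge1$ and $\rho\ne\id/q$. Then $\cG^{5N^2}\rho_*=\End\cH$, and the
functionals $\sigma\mapsto\Tr[X\sigma]$ with $X\in\cG^{5N^2}$ span the dual of
$\End\cH$.
\end{lemma}

The reason is that $C$ and $K$ generate $L_w(Y)$ for every coupling $w$. This
includes $w=\infty$, where $R$ is a full swap and the strip is a shift register
(Appendix~\ref{app:yang}).

It remains to obtain $C$ and $K$ from measurements in one fixed basis. Let
$W_k$ be the span, over the rational functions of $z$, of the maps
\begin{equation}
F_{m_k}\cdots F_{m_1}G^{-k}\quad(d\text{ odd}),\qquad
F_{0m_{k-1}}\cdots F_{m_2m_1}F_{m_10}\,G^{-k}\quad(d\text{ even}).
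\label{eq:W}
\end{equation}
Let $W_k^0$ be the space of values at $z=0$ of those elements of $W_k$ that
are regular there.

\begin{lemma}[Generators from outcomes]
\label{lem:words}
If $u$ is admissible, then $\cG^n\subset W_k^0$ for all $k\ge5q^2n$.
\end{lemma}

Each generator thus costs a number of outcomes that does not depend on $d$.
The field turns the measurement axis from row to row, and linear combinations
of records isolate the individual components (Appendix~\ref{app:words}).
Together the two lemmas give Proposition~\ref{prop:wit} and
Theorem~\ref{thm:sat} (Appendix~\ref{app:sat}).

\subsection{Consequences for models of the record}

\begin{corollary}[Minimality]
\label{cor:min}
For $\rho\ne\id/q$, almost every gate and every $d$, the following hold.
(i)~A hidden Markov model of the record has at least $q^{d+1}$ states, and a
sequential quantum generator has a memory of Hilbert-space dimension at least
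$q^{(d+1)/2}$.
(ii)~The distribution of the next $7q^2(d+1)^2$ outcomes determines the state
of the strip in $\cV$.
(iii)~For $d\ge1$ the record is not a Markov chain of any finite order.
\end{corollary}

For odd $d$ the strip has dimension $q^{(d+1)/2}$, so no smaller quantum system
can generate its record. Part (iii) was stated for $d=1$ in Ref.~\cite{Slim}
and illustrated there numerically.

\section{Readouts slower than the light cone}
\label{sec:slow}

A readout of velocity $v$ measures site $x_0-\lceil vh\rceil$ after layer $h$,
so its displacement is $d(h)=\lfloor(1-v)h\rfloor$.

\begin{theorem}[Linear growth]
\label{thm:slow}
Fix $q\ge2$ and a germ $\rho\ne\id/q$. For every gate outside a set of Haar
measure zero and every $0\le v<1$,
\begin{equation}
\frac{1-v}{40}\le\liminf_{S\to\infty}\frac{\mu(S)}{S}
\le\limsup_{S\to\infty}\frac{\mu(S)}{S}\le(1-v)\log_2q .
\end{equation}
\end{theorem}

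The upper bound is the cut argument of Ref.~\cite{Slim}. The lower bound
implies that an exact hidden Markov model, or an exact matrix-product
representation of $p(\bm m)$, needs $2^{\Omega(S)}$ states, even if its
matrices depend on time. A sequential quantum generator needs $\Omega(S)$
qubits. The case $v=0$ is a single site measured after every layer.

Theorem~\ref{thm:slow} does not follow from Theorem~\ref{thm:sat}, because a
slow readout spends only a bounded time at each displacement. Its proof uses a
different witness (Appendix~\ref{app:slow}). The record law is a polynomial in
$R$ and $R^{-1}$, so a bound on its rank for all unitary gates would persist
for all invertible gates and their limits. In one such limit $R$ becomes a
product operator of rank one, and the law becomes a sum over vertex-disjoint
directed paths. Past outcomes choose where paths start, and future outcomes
choose where they end. The leading coefficients are then the minors of an
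invertible $s\times s$ matrix with $s\simeq(1-v)S/40$, and these form a matrix
of rank $2^s$.

\section{Discussion}
\label{sec:disc}

The rank measures the size of an exact model. At fixed displacement it behaves
very differently from the Shannon information shared by past and future.

\begin{proposition}[Role of the germ]
\label{prop:info}
Fix any gate and a constant displacement $d$, and let $p_0$ be the record law
for $\rho=\id/q$.
(i)~The law $p_0$ is uniform for odd $d$ and is a stationary $q$-state Markov
chain for even $d$.
(ii)~For any germ, the mutual information between past and future is at most
$\log_2q$ bits for odd $d$ and $2\log_2q$ bits for even $d$.
(iii)~If the gate is dual-unitary and $d\ge1$, then $p=p_0$ for every germ.
\end{proposition}

\begin{proof}
Part (i) follows from $L(Y)\id=(\Tr Y)\id$. For even $d$ the transition matrix
is $\Tr D_{mn}/q$, which is doubly stochastic, and the first outcome is
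uniform.

For (ii), $\rho\le\id$ gives $p\le q\,p_0$. Let $p_1$ be the product of the past
and future marginals of $p_0$. By (i), $p_0=p_1$ for odd $d$ and $p_0\le q\,p_1$
for even $d$. The mutual information is at most the relative entropy from $p$
to any product law, and hence at most $\log_2\max(p/p_1)$.

For (iii), dual-unitarity gives
$\Tr_a[R(\id\otimes X)R^\dagger]=(\Tr X)\id$~\cite{BKP}. No $a$-edge of column
$0$ is measured when $d\ge1$. Applying the identity to the gates of that
column, from the last to the first, removes the dependence on $\rho$.
\end{proof}

Part (iii) extends the dual-unitary null of Ref.~\cite{Slim} at $d=1$. It
explains the alternation between zero bits and one bit found there for
$d\le4$. Part (ii) shows that the rank grows without bound in $d$ while the
mutual information stays bounded.

Our theorems concern exact rank. They give no useful lower bound on the small
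singular values of $\pf$, so they do not exclude compact approximate models,
and they do not establish computational hardness. Two quantitative questions
also remain. The numerical witnesses of Ref.~\cite{Slim} use records of length
$2d+7$, which suggests that the quadratic length in Theorem~\ref{thm:sat} can
be made linear. The constant $1/40$ in Theorem~\ref{thm:slow} has not been
optimized, and we do not know the exact growth rate.

\section{Conclusion}

For a generic gate, causality is the only restriction on the rank of a long
record taken parallel to the light cone. The rank is $q^{d+1}$ at every
displacement $d$, and one partial-swap gate attains all of these values. A
readout of any velocity $0\le v<1$ has a memory proportional to the length of
its record. Among the velocities $0\le v\le1$, the speed of the light cone is
therefore the only one at which generic records have bounded memory.

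\appendix

\section{Proof of Lemma~\ref{lem:yang}}
\label{app:yang}

\emph{The monodromy matrix.} In this appendix $|1\rangle,\dots,|q\rangle$ is an
eigenbasis of $\rho$ with $\rho_{11}\neq\rho_{22}$, and
$e_{ab}=|a\rangle\langle b|$. Identify $|x\rangle\langle y|\in\End\cH$ with
$|x\rangle\otimes|y\rangle$, a state of ket sites $1,\dots,N$ and bra sites
$\bar1,\dots,\bar N$. Let $Q=\sum_{ab}e_{ab}\otimes e_{ab}$ be the partial
transpose of $P$, so that $Q^2=qQ$. We write $P_i$ and $Q_i$ for these
operators acting on $c$ and site $i$.

Right multiplication by $e_{ba}$ acts on a bra site as $e_{ab}$, and
$(\id+wP)^{-1}=(\id-wP)/(1-w^2)$. The maps
$\mathbb T_{ab}(w)=(1-w^2)^NL_w(e_{ba})$ are therefore the entries, with respect
to $c$, of
\begin{equation}
\mathbb T(w)=(\id+wP_N)\cdots(\id+wP_1)\,(\id-wQ_{\bar1})\cdots(\id-wQ_{\bar N}).
\label{eq:mono}
\end{equation}
This is a polynomial of degree $2N$. We first show that
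\begin{equation}
\text{the coefficient of $w^r$ in $\mathbb T_{ab}(w)$ lies in }\cG^r .
\label{eq:filter}
\end{equation}
This is the familiar generation of a Yangian by its two lowest
levels~\cite{Drinfeld}, with a count of the factors.

We use the following standard facts (Ref.~\cite{Molev}, Secs.~2.1 and 2.5
to 2.7). The Yangian of $\mathfrak{gl}_q$ is generated by the coefficients of
$t_{ij}(x)=\sum_{r\ge0}t^{(r)}_{ij}x^{-r}$, with $t^{(0)}_{ij}=\delta_{ij}$ and
\begin{equation}
[t^{(r+1)}_{ij},t^{(s)}_{kl}]-[t^{(r)}_{ij},t^{(s+1)}_{kl}]
=t^{(r)}_{kj}t^{(s)}_{il}-t^{(s)}_{kj}t^{(r)}_{il}.
\label{eq:rtt}
\end{equation}
A representation $E_{ij}$ of $\mathfrak{gl}_q$ gives the representation
$t_{ij}(x)=\delta_{ij}+E_{ij}/x$. The matrix product of representations acting on
different tensor factors is again a representation. The quantum determinant
\begin{equation}
\sum_\pi\mathrm{sgn}(\pi)\,t_{\pi(1)1}(x)\,t_{\pi(2)2}(x-1)\cdots t_{\pi(q)q}(x-q+1)
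\label{eq:qdet}
\end{equation}
is central, and it is multiplicative under such products.

With $x=-1/w$, the factors of Eq.~\eqref{eq:mono} come from the irreducible
representations $E_{ij}=-e_{ji}$ and $E_{ij}=e_{ij}$. Hence
$t_{ij}(x)=\mathbb T_{ij}(-1/x)$ satisfies Eq.~\eqref{eq:rtt}, and by Schur's
lemma on each factor the series \eqref{eq:qdet} is scalar. By
Eq.~\eqref{eq:exp} and $C(\id)=0$, the space $\cG$ contains every
$t^{(1)}_{ij}$, and it contains $t^{(2)}_{ij}$ for $i\ne j$.

Suppose that $t^{(r)}_{kl}\in\cG^r$ for all $r\le s$ and all $k,l$. The cases
$r=0$ and $r=1$ of Eq.~\eqref{eq:rtt} give
\begin{equation}
\delta_{kj}t^{(s+1)}_{il}-\delta_{il}t^{(s+1)}_{kj}
=[t^{(2)}_{ij},t^{(s)}_{kl}]-t^{(1)}_{kj}t^{(s)}_{il}+t^{(s)}_{kj}t^{(1)}_{il}.
\end{equation}
For $i\ne j$ the right side lies in $\cG^{s+1}$. The choices $(k,l)=(j,j)$ and
$(j,i)$ place $t^{(s+1)}_{ij}$ and $t^{(s+1)}_{ii}-t^{(s+1)}_{jj}$ in
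$\cG^{s+1}$. The coefficient of $x^{-s-1}$ in \eqref{eq:qdet} is a scalar. It
equals $\sum_it^{(s+1)}_{ii}$ plus a combination of products of generators of
level at most $s$ and total level at most $s+1$. Thus $\sum_it^{(s+1)}_{ii}$
also lies in $\cG^{s+1}$, and \eqref{eq:filter} follows by induction.

\emph{Reading.} Up to the sign $(-1)^N$, the coefficient of $w^{2N}$ in
$\mathbb T$ is conjugation by the cyclic shift $P_N\cdots P_1$. Its entry
$(a,b)$ acts as
\begin{equation}
\sigma_1\otimes\cdots\otimes\sigma_N\mapsto
\langle a|\sigma_N|b\rangle\;\id\otimes\sigma_1\otimes\cdots\otimes\sigma_{N-1}.
\end{equation}
Applying $N$ such maps and taking the trace returns $q^N$ times any chosen
matrix element. These products lie in $\cG^{2N^2}$, which proves the claim
about functionals.

\emph{Writing, first step.} Put $e=e_{12}$. We show that
$e^{\otimes N}\in\cG^N\rho_*$. Since $[e,\rho]=(\rho_{22}-\rho_{11})e$, the
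operator $C(e)\rho_*$ is a nonzero multiple of $e\otimes\id\otimes\cdots\otimes\id$.

Conjugation by $\id+zP$ is conjugation by $\exp(\zeta P)$ with
$\zeta=\operatorname{artanh}z=z+O(z^3)$. Therefore
\begin{equation}
K(e)\sigma=\sum_{i<j}\Tr_c\big(e_c[P_j,[P_i,\sigma]]\big)
+\tfrac12\sum_i\Tr_c\big(e_c[P_i,[P_i,\sigma]]\big).
\end{equation}
Let $\sigma$ be a product of factors $\sigma_i\in\{\id,e\}$. The $i$th term of
the second sum replaces $\sigma_i$ by $-\Tr(e\sigma_i)\id=0$. The term $(i,j)$
of the first sum replaces $\sigma_i\otimes\sigma_j$ by
\begin{equation}
\sum_y\Big([e_{1y},\sigma_i]\otimes e_{y2}\sigma_j
-[e_{y2},\sigma_i]\otimes\sigma_je_{1y}\Big).
\end{equation}
This vanishes if $\sigma_i=\id$ and equals $e\otimes(e\sigma_j+\sigma_je)$ if
$\sigma_i=e$. So $K(e)$ changes one factor $\id$ into $e$, with a coefficient
equal to twice the number of factors $e$ before it. No cancellation is
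possible, and $K(e)^{N-1}(e\otimes\id\otimes\cdots\otimes\id)$ is a positive
multiple of $e^{\otimes N}=|1\cdots1\rangle\langle2\cdots2|$.

The next two steps show that $e^{\otimes N}$ generates $\End\cH$. Cyclicity of
this kind is known for ordered tensor products of Yangian
modules~\cite{CP,NT}. We give a direct argument because we need the number of
factors.

\emph{Writing the bra.} Let $\mathsf t$ denote transposition on $c$. It exchanges
$P$ with $Q$ and reverses the order of the factors in Eq.~\eqref{eq:mono}.
Using $(\id+wQ)(\id+w(q-Q))=1+qw$ we find
\begin{equation}
(1+qw)^N(1-w^2)^N\big(\mathbb T(w)^{\mathsf t}\big)^{-1}
=\big(\id+w(q-Q_N)\big)\cdots\big(\id+w(q-Q_1)\big)\,
(\id+wP_{\bar1})\cdots(\id+wP_{\bar N}).
\end{equation}
Expanding the inverse as a geometric series shows that the left side has
property \eqref{eq:filter}. Hence $\cG^{2N}$ contains the entries of
$(q-Q_N)\cdots(q-Q_1)P_{\bar1}\cdots P_{\bar N}$.

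The swaps in this product move the state of $c$ to site $\bar N$, shift the
bra by one site, and move the state of site $\bar1$ to $c$. Since
$Q|2\rangle|1\rangle=0$, the entry $(2,b)$ acts as
\begin{equation}
|1\cdots1\rangle\langle2\,y_2\cdots y_N|\mapsto
q^N\,|1\cdots1\rangle\langle y_2\cdots y_N\,b| .
\end{equation}
After $N$ such steps, $\cG^{2N^2}e^{\otimes N}$ contains
$|1\cdots1\rangle\langle y|$ for every $y$.

\emph{Writing the ket.} Write Eq.~\eqref{eq:mono} as
$\mathbb T=\mathbb T^{\rm ket}\mathbb T^{\rm bra}$. The second factor is
invertible for $w\ne1/q$, and then
\begin{equation}
\mathbb T^{\rm ket}_{ab}|x\rangle\otimes|y\rangle
=\sum_j\mathbb T_{aj}\Big(|x\rangle\otimes\big[(\mathbb T^{\rm bra})^{-1}\big]_{jb}|y\rangle\Big).
\end{equation}
Suppose that a subspace $V$ contains $|x\rangle\otimes|y\rangle$ for one $x$ and
all $y$. Then $\cG^{2N}V$ contains the left side for all $y$ and all $w\ne1/q$,
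and so it contains the coefficient of $w^N$. For $a=x_N$ this coefficient is
$|b\,x_1\cdots x_{N-1}\rangle\otimes|y\rangle$. After $N$ such steps every
$|x\rangle\langle y|$ has been reached. The total number of factors is at most
$N+4N^2\le5N^2$. $\square$

\section{Proof of Lemma~\ref{lem:words} and existence of admissible rotations}
\label{app:words}

The swap commutes with $g\otimes g$ for every $g\in U(q)$. Conjugating $L_z(Y)$
by the collective rotation $g$ therefore gives $L_z(gYg^\dagger)$. In particular
\begin{equation}
GL_z(Y)G^{-1}=L_z(uYu^\dagger),\qquad
[C(X),C(Y)]=C([X,Y]),\qquad[C(X),K(Y)]=K([X,Y]).
\label{eq:cov}
\end{equation}
Concatenation of records gives
\begin{equation}
W_k\cdot G^kW_lG^{-k}\subset W_{k+l}.
\label{eq:concat}
\end{equation}
Put $\tau=L_z(\id)/q$. It commutes with $G$, and $\tau=1+O(z^2)$ because
$C(\id)=0$. Call a map \emph{idle} if it equals $1+O(z^2)$. Say that a map $X(z)$
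\emph{carries} the traceless matrix $Y$ if
\begin{equation}
X(z)=C(Y)+z\,[K(Y)+C(Y')]+O(z^2)
\label{eq:carry}
\end{equation}
for some traceless $Y'$. This notion is linear, and it is unaffected by
multiplication with idle maps. If $X$ carries $Y$, then $GXG^{-1}$ carries
$uYu^\dagger$.

\emph{Odd displacement.} The space $W_1$ contains the idle map
$\sum_mF_mG^{-1}=\tau$. It also contains
$(qF_0G^{-1}-\tau)/z=L_z(Y_{\rm o})/z$, which carries $Y_{\rm o}$. By
Eq.~\eqref{eq:concat}, some element of $W_2$ carries $Y_{\rm o}$ as well.

\emph{Even displacement.} Inserting the witness in Eq.~\eqref{eq:even} and using
$\Tr_a[(\id\otimes X)P]=X$ gives
\begin{equation}
(1-z^2)D_{mn}=\gamma_{mn}\id+z\,[u\Pi_nu^\dagger,\Pi_m]-z^2\Pi_m .
\label{eq:D}
\end{equation}
Thus $qD_{mn}/\Tr D_{mn}=\id+zY_{mn}(z)$, where $Y_{mn}(z)$ is traceless and
$Y_{mn}(0)=Y_{mn}$. The correspondingly rescaled updates are
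\begin{equation}
\hat F_{mn}=\Big(\tau+\frac{z^2}{q}X_{mn}\Big)G,\qquad
X_{mn}=\frac{L_z(Y_{mn}(z))}{z},
\end{equation}
and $X_{mn}$ carries $Y_{mn}$. The element $\hat F_{00}G^{-1}$ of $W_1$ is idle.
The element
\begin{equation}
\frac{q}{z^2}\big(\hat F_{01}\hat F_{10}-\hat F_{00}\hat F_{00}\big)G^{-2}
=X_{01}-X_{00}+G(X_{10}-X_{00})G^{-1}+O(z^2)
\end{equation}
of $W_2$ carries $Y_{\rm e}$.

\emph{Separating the components.} In both cases $W_1$ contains an idle map and
$W_2$ contains a map that carries $Y=Y_{\rm o}$ or $Y=Y_{\rm e}$. Let
$\nu=q(q-1)+2\le q^2$. Padding with idle maps on both sides shows that $W_\nu$
contains maps that carry $u^jYu^{-j}$ for $j=0,\dots,q(q-1)$.

From now on $e_{ab}$ denotes the matrix units in the eigenbasis of $u$. By (a),
conjugation by $u$ has $q(q-1)+1$ distinct eigenvalues, and each $e_{ab}$ with
$a\ne b$ spans an eigenspace. The projector onto that eigenspace is a
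polynomial of degree $q(q-1)$ in the conjugation. By (c), $W_\nu$ therefore
contains a map that carries $e_{ab}$, for each $a\ne b$.

Conjugation by $G$ only multiplies the carried matrix $e_{ab}$ by a phase. By
Eq.~\eqref{eq:concat}, $W_{n\nu}$ thus contains a product of $n$ factors in
which each factor, as we choose, is idle or carries a prescribed off-diagonal
$e_{ab}$. In particular $W^0_{n\nu}$ contains all polynomials of degree at most
$n$ in these $C(e_{ab})$. Every $C(Y)$ is such a polynomial of degree at most
two.

\emph{Extracting $K$.} Let $e=e_{ab}$ and $f=e_{ba}$ with $a\neq b$, so that
$[e,[e,f]]=-2e$. The space $W_{3\nu}$ contains
\begin{equation}
X_eX'_eX''_f-2X_eX'_fX''_e+X_fX'_eX''_e+2X'''_e ,
\end{equation}
where each factor carries its subscript. By Eq.~\eqref{eq:cov}, the value at
$z=0$ is $C([e,[e,f]]+2e)=0$. We may therefore divide by $z$, and the
coefficient of $z$ lies in $W^0_{3\nu}$.

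The terms of that coefficient which contain $K$ add up to
\begin{equation}
[K(e),[C(e),C(f)]]+[C(e),[K(e),C(f)]]+[C(e),[C(e),K(f)]]+2K(e)=-4K(e).
\end{equation}
The other terms come from the corrections $C(Y')$ in Eq.~\eqref{eq:carry}. They
have degree at most four in the off-diagonal $C(e_{ab})$. Hence
$K(e)\in W^0_{4\nu}$, and $K([e,f])=[C(e),K(f)]\in W^0_{5\nu}$. This shows that
$\cG\subset W^0_{5\nu}$. Since $G\cG G^{-1}=\cG$, Eq.~\eqref{eq:concat} gives
$\cG^n\subset W^0_{5\nu n}$, and padding covers all larger lengths. $\square$

\emph{The rotation \eqref{eq:u} is admissible.} Its eigenvalue ratios are
$e^{\pm i\varphi}$ with $\cos\varphi=-1/3$, which gives (a). We have
$\gamma_{00}=\gamma_{11}=2/3$ and $\gamma_{01}=\gamma_{10}=1/3$, which gives (b).
From $u\sigma^zu^\dagger=(2\sigma^x-2\sigma^y+\sigma^z)/3$ we obtain
\begin{equation}
Y_{01}-Y_{00}=Y_{10}-Y_{00}=-\tfrac98\,[u\sigma^zu^\dagger,\sigma^z]
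=\tfrac{3i}{2}(\sigma^x+\sigma^y).
\end{equation}
The Hermitian matrices $\sigma^z$ and $\sigma^x+\sigma^y$ do not commute with $u$,
so their off-diagonal entries in its eigenbasis are nonzero. Passing from
$Y_{01}-Y_{00}$ to $Y_{\rm e}$ multiplies these entries by
$1+e^{\pm i\varphi}\neq0$. This gives (c).

\emph{General $q$.} Write $u=g\,\mathrm{diag}(\lambda)\,g^\dagger$, with
$(g,\lambda)$ in the connected manifold $U(q)\times U(1)^q$. After clearing
denominators, admissibility says that finitely many real-analytic functions
are nonzero. None of them vanishes identically. This is clear for (a). For (b)
take $u=\id$ for the determinant and the Fourier matrix for the entries. For
the entry $(a,b)$ in (c), let $u$ act as Eq.~\eqref{eq:u} on
$\mathrm{span}\{|0\rangle,|1\rangle\}$ and as the identity elsewhere, and let
columns $a$ and $b$ of $g$ be the eigenvectors of that block. The admissible
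pairs $(g,\lambda)$ thus form an open dense set. It contains pairs with
algebraic entries, since these are dense.

\section{Proofs of Proposition~\ref{prop:wit}, Theorem~\ref{thm:sat} and
Corollary~\ref{cor:min}}
\label{app:sat}

\emph{Proposition~\ref{prop:wit}.} All probabilities are rational functions of
$z$, and we compute ranks over the field of such functions. Vectors that are
regular at $z=0$ span over this field if their values at $z=0$ span over
$\mathbb C$. For $k\ge25q^2N^2$, Lemma~\ref{lem:words} gives
$\cG^{5N^2}\subset W_k^0$. Lemma~\ref{lem:yang} applies to every $G^j\rho_*$,
because $G$ only rotates the germ. For $N=0$ we have $\End\cH=\mathbb C$, and
its conclusions are trivial.

Let $d$ be odd. The span of the states left by pasts of length $J+k$ contains
$XG^k\rho_*$ for all $X\in W_k$, and so equals $\cV$. The span of the futures of
length $k$ contains the functionals $\sigma\mapsto\Tr[XG^k\sigma]$, and so
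equals the dual of $\cV$.

Let $d$ be even. By Eq.~\eqref{eq:D}, $F_{mn}=\gamma_{mn}G$ at $z=0$. Choose a
word for the first $\max(J,1)$ outcomes whose probability is not identically
zero, and let $n$ be its last letter. The span of the states after $k+2$
further outcomes contains $F_{m0}XG^kF_{0n}\rho_*\otimes\Pi_m$ for all $m$ and
all $X\in W_k$. By (b) and Lemma~\ref{lem:yang} these span $\cV$. The span of the
futures of length $k+2$ contains the functionals
\begin{equation}
\sum_n\sigma_n\otimes\Pi_n\mapsto\Tr\Big[XG^kF_{0m}\sum_nF_{mn}\sigma_n\Big].
\end{equation}
If all of these with regular $X$ vanish on a vector at $z=0$, then
Lemma~\ref{lem:yang} gives $\sum_n\gamma_{mn}\sigma_n=0$ for every $m$. By (b) the
vector is zero, so the functionals span the dual of $\cV$.

Since $N\le(d+1)/2$, we have $25q^2N^2+\max(J,1)+2\le7q^2(d+1)^2$. For every
cut in the statement, some minor of order $q^{d+1}$ is therefore a nonzero
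rational function of $z$, and it has finitely many zeros. If $u$ and $\rho$ have
algebraic entries, its zeros are algebraic. The number $z=i\tan1$ is
transcendental, because $(1+z)/(1-z)=e^{2i}$ is transcendental by Lindemann's
theorem. $\square$

\emph{Theorem~\ref{thm:sat}.} We use the analyticity argument of
Ref.~\cite{Slim}. A minor of $\pf$ is a real-analytic function on the connected
group $U(q^2)$. Proposition~\ref{prop:wit} provides a minor of order $q^{d+1}$
that is not identically zero, and its zero set has Haar measure zero. There are
countably many displacements and cuts, and Eq.~\eqref{eq:ladder} is the
matching upper bound. $\square$

\emph{Corollary~\ref{cor:min}.} A hidden Markov model with $n$ states factors
$\pf$ through a space of dimension $n$. A quantum generator of dimension $n$
factors it through a space of dimension $n^2$. This gives (i). Part (ii) says
that the futures span the dual of $\cV$.

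For (iii), the maps $F_m$ and $F_{mn}$ are invertible for the witness at $z=0$,
and hence for almost every gate. Fix any word of length $j\ge1$. Long pasts
span $\cV$, so long pasts that end in this word span a space of dimension
$q^{2N}>1$. By (ii), the corresponding rows of $\pf$ are not all proportional.
For a Markov chain of order $j$ they would be. $\square$

\section{Proof of Theorem~\ref{thm:slow}}
\label{app:slow}

\emph{Geometry.} Along the record the column and the row of the readout never
decrease. Two consecutive readouts share a row only if the first is on a
$c$-edge and the second on an $a$-edge, which is then the last readout of that
row. Any past can therefore be separated from its future by cutting the
$\lfloor d(S)/2\rfloor+1$ $a$-edges that leave one row. This gives
$\mu(S)\le(d(S)+2)\log_2q$, and hence the upper bound.

For the lower bound fix $v$. All error terms below refer to $S\to\infty$.
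Summing over final outcomes cannot increase the rank, so after dropping $O(1)$
of them we may assume that $d(S)=2J$ is even. Put $M=S-J$. Then
\begin{equation}
J=\tfrac12(1-v)S+O(1),\qquad M=\tfrac12(1+v)S+O(1).
\end{equation}
The circuit reduces to the rectangle $0\le i\le J$, $1\le r\le M$. All its inputs
other than the germ are maximally mixed, and all its outputs are traced. The
last readout is on the $a$-output of $(J,M)$, and the others are on internal
edges.

For $1\le i<J$, let $\mathsf c_i$ be the edge of the first readout at
displacement $2i+1$, and let $y_i=(i,r_i)$ be the vertex it leaves. The preceding
readout is on the $a$-edge entering $y_i$, which we call $\mathsf a_i$. The rows
$r_i$ increase strictly, and $r_i/M=i/J+O(1/S)$. Put
\begin{equation}
i_0=\lfloor J/2\rfloor,\qquad s=\lfloor J/20\rfloor,\qquad
I=\{i_0-s+1,\dots,i_0\},\qquad I'=\{i_0+1,\dots,i_0+s\}.
\end{equation}
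Cut the record just after $\mathsf c_{i_0}$. The edges $\mathsf a_i$ and
$\mathsf c_i$ belong to the past for $i\in I$ and to the future for $i\in I'$.

Let $\chi$ be the largest rank of $\pf$ over unitary gates. By analyticity,
almost every gate attains the largest rank for all of the countably many
finite trajectories and cuts at once. Since $s=(1-v)S/40+O(1)$, it suffices to
prove $\chi\ge2^s$ for large $S$.

\emph{Leaving the unitary group.} Up to a constant, the record law of the
rectangle is $\Tr[\mathcal A_{\bm m}(\rho\otimes\id)\mathcal B_{\bm m}]$. Here
$\mathcal A_{\bm m}$ is the time-ordered product of the projectors and of copies
of $A=R$, and $\mathcal B_{\bm m}$ is the reversed product with copies of
$B=R^{-1}$. Regard this expression as a polynomial in independent matrices $A$
and $B$. It is homogeneous in each.

Its minors of order $\chi+1$ vanish at $(A,B)=(e^{iH},e^{-iH})$ for Hermitian $H$,
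and so for all complex $H$. By homogeneity and continuity they vanish at
$(\mathrm{adj}\,B,B)$ for all $B$. Fix nonzero $|\phi\rangle$ and $\langle\psi|$,
and consider the linear space of matrices with $B|\phi\rangle=0$ and
$\langle\psi|B=0$. Matrices of corank one are dense in it, and their adjugates
are nonzero multiples of $|\phi\rangle\langle\psi|$. The rank is therefore at
most $\chi$ at $(|\phi\rangle\langle\psi|,B)$ for every $B$ in this space.

We apply this to
\begin{equation}
A=g\,|11\rangle\langle11|\,g^{-1},\qquad B=gB_0g^{-1},\qquad g=g_c\otimes g_a .
\end{equation}
Call an edge empty in the state $0$ and occupied in the state $1$. The entry
$\langle\mathrm{in}|B_0|\mathrm{out}\rangle$ vanishes unless both labels lie in
$\{00,10,01\}$. With $0<\delta<1$ and $\kappa=0.21$, each remaining entry is the
product of the following factors, the empty product being $1$:
\begin{equation}
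\begin{array}{ll}
\delta^{1/J}&\text{if the $c$-output is occupied,}\\
\delta^{1/M}&\text{if the $a$-output is occupied,}\\
\delta^{\kappa}&\text{if exactly one of the two labels is $00$.}
\end{array}
\label{eq:weights}
\end{equation}
Then $B_0|11\rangle=0$ and $\langle11|B_0=0$, as required.

\emph{Reduction to one layer.} Let $g_c$ be the Hadamard matrix on the levels
$0,1$ and the identity on the others. Choose an invertible $g_a$ such that
\begin{equation}
\langle1|g_a^{-1}\Pi_mg_a|1\rangle\ne0\ \text{ for all }m,\qquad
\langle1|g_a^{-1}\rho\,g_a|0\rangle\ne0,\qquad
\langle0|g_a^{-1}\Pi_0g_a|1\rangle\ne0 .
\label{eq:ga}
\end{equation}
Such $g_a$ are dense, because $\rho$ is not a multiple of the identity.

Since $A$ is a product operator of rank one, its layer reduces to one number for
each internal readout. The number is $1/2$ for the outcomes $0$ and $1$ on a
$c$-edge, and it is the first quantity in Eq.~\eqref{eq:ga} on an $a$-edge. These
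numbers only rescale rows and columns.

What remains is a single layer of tensors $B_0$, with $g_c^{-1}\Pi_mg_c$ or
$g_a^{-1}\Pi_mg_a$ inserted on the measured edges. Every boundary edge is
occupied, apart from the germ edge and the last measured edge. Those two must
be empty, since the $c$-input of $(0,1)$ and the $c$-output of $(J,M)$ are
occupied. With $m_S=0$ they contribute the last two constants of
Eq.~\eqref{eq:ga}, which we divide out.

Linear combinations of rows and of columns now let us choose the insertion on
each internal measured edge. On a $c$-edge, $\Pi_0\pm\Pi_1$ gives the identity or
$\sigma^x$ on the levels $0,1$. On an $a$-edge we use the identity or
$g_a^{-1}\Pi_0g_a$, and then let $g_a\to\id$. None of these operations increases
the rank. Call an edge \emph{marked} if it carries $\sigma^x$, so that exactly
one of its two halves is occupied. Call it \emph{closed} if it carries $\Pi_0$,
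so that it is empty.

For $\alpha\subset I$ and $\beta\subset I'$, mark $\mathsf c_i$ for
$i\in\alpha\cup\beta$, close $\mathsf a_i$ for $i\in I\cup(I'\setminus\beta)$, and
insert the identity elsewhere. Let $Z(\alpha,\beta)$ be the value of the network.
The past insertions depend only on $\alpha$ and the future insertions only on
$\beta$. Hence $\mathrm{rank}\,Z\le\chi$ for every $\delta$.

\emph{Paths.} Call the occupied boundary edges and the occupied halves of marked
edges \emph{terminals}. A configuration of nonzero weight is a family of
vertex-disjoint directed paths. Each end of a path is a terminal or is free.
Give $c$-edges the length $1/J$ and $a$-edges the length $1/M$, and let the length
of a path be the total length of the edges by which it leaves its vertices.
Define its \emph{cost} as its length plus $\kappa$ for each free end. By
Eq.~\eqref{eq:weights}, $Z$ is the sum of $\delta^{\,\text{total cost}}$ over
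configurations.

Consider a configuration of least cost. Emptying an ordinary internal edge never
violates a constraint, which has three consequences. There is no path without
terminals, since it could be deleted. A path with one terminal is a single
vertex, since it could otherwise be shortened. A path with two terminals has
length at most $2\kappa+o(1)=0.42+o(1)$, since a longer one could be replaced by
its first and last vertices.

In the coordinates $(i/J,r/M)$, the marked and closed edges lie within $o(1)$ of
the square $[0.45,0.55]^2$. Thus no path joins a marked terminal to the
boundary. The paths with a marked terminal, which we call inner, stay inside
$\Sigma=[0.44,0.56]^2$. The other paths avoid $\Sigma$, and they form a
configuration of the network without marked or closed edges. Let $c_0$ be the
least cost for that network, and let $n_0$ be the number of its configurations
with this cost. We have $n_0\ge1$, because one-vertex paths along the boundary
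form a configuration. By the same argument as above, all $n_0$ of them avoid
$\Sigma$.

\emph{The cost of the inner paths.} Let $\Omega$ be the set of vertices $(i,r)$
with $i\in I\cup I'$ and $r<r_i$. Within these columns a path can leave $\Omega$
only through an edge $\mathsf a_i$. A path that starts on $\mathsf c_i$, $i\in I$,
has its first vertex $(i+1,r_i)$ in $\Omega$. A path that ends on $\mathsf c_i$ has
its last vertex $y_i$ outside $\Omega$.

Put $t_i=(i+1)/J+r_i/M-1$, so that a path from $\mathsf c_i$ to $\mathsf c_j$ has
length exactly $t_j-t_i$. Assign to the marked edges the prices
\begin{equation}
\pi_i=0.105-t_i\quad(i\in I),\qquad\pi_j=t_j-0.105\quad(j\in I').
\end{equation}
Since $|t_i|\le0.1+o(1)$ on $I\cup I'$, for large $S$ all prices are smaller
than $\kappa$ and all future prices are negative. Compare the cost of an inner
path with the total price of its terminals.
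\begin{itemize}
\item A path with one free end costs at least $\kappa$, which exceeds its price.
\item A path between two future edges has positive cost and negative price.
\item A path from a past edge to a future edge has cost equal to its price.
\item No path joins two past edges, because all $\mathsf a_i$ with $i\in I$ are
closed. No path leads from a future edge to a past edge, because the column
cannot decrease.
\end{itemize}
Each marked edge supplies exactly one terminal. The least total cost is
therefore at least $c_0+\sum_{i\in\alpha\cup\beta}\pi_i$. A configuration attains
this value exactly when it is the union of one of the $n_0$ outer configurations
and a family of inner paths that all lead from past to future. Every such union
is allowed, because its two parts lie outside and inside $\Sigma$. Let
$\mathcal N(\alpha,\beta)$ be the number of these inner families. Then
\begin{equation}
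\lim_{\delta\to0}\;\delta^{-c_0-\sum_{i\in\alpha}\pi_i-\sum_{j\in\beta}\pi_j}\,
Z(\alpha,\beta)=n_0\,\mathcal N(\alpha,\beta).
\end{equation}
The prefactor rescales rows and columns, so $\mathrm{rank}\,\mathcal N\le\chi$.

\emph{Counting the families.} We have $\mathcal N(\alpha,\beta)=0$ unless
$|\alpha|=|\beta|$. In a family counted by $\mathcal N$, a path can leave $\Omega$
only through $\mathsf a_j$ with $j\in\beta$. It then ends at $y_j$, whose $c$-output
is occupied. So $\mathcal N$ counts the vertex-disjoint families of paths in
$\Omega$ from the sources $(i+1,r_i)$, $i\in\alpha$, to the sinks $(j,r_j-1)$,
$j\in\beta$. Conversely, every such family is allowed, since no marked or closed
edge has both ends in $\Omega$.

Such a family pairs sources with sinks in reverse order. To see this, suppose
that it contains paths $i\to j$ and $i'\to j'$ with $i<i'$ and $j<j'$. The first
path enters column $i'+1$ in a row smaller than $r_{i'}$, where the second path
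starts. Disjoint directed paths keep their order from column to column, so the
first path lies in lower rows than the second in column $j$. But it ends at the
highest vertex of $\Omega$ in that column, which is a contradiction.

Let $\mathcal K_{ij}$ be the number of paths in $\Omega$ from source $i$ to sink
$j$, with the rows listed in decreasing order of $i$. The
Lindstr\"om--Gessel--Viennot lemma~\cite{Lindstrom,GV} states that, in a finite
acyclic directed graph, a minor of the path-counting matrix equals the number of
vertex-disjoint families between the chosen sources and sinks, each counted with
the sign of its pairing. Only one pairing occurs here, so
\begin{equation}
\mathcal N(\alpha,\beta)=\det\mathcal K_{\alpha\beta}\qquad(|\alpha|=|\beta|).
\end{equation}

There is at least one family with $\alpha=I$ and $\beta=I'$. For $n=1,\dots,s$,
let the path from source $i_0-n+1$ follow its row to column $i_0+n$ and then
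follow that column to the sink. These paths are nested, disjoint and contained
in $\Omega$. Thus $\det\mathcal K\ge1$. The block of $\mathcal N$ with
$|\alpha|=|\beta|=n$ is the $n$th exterior power of the invertible matrix
$\mathcal K$, and is itself invertible. We conclude that
$\chi\ge\mathrm{rank}\,\mathcal N=\sum_n\binom sn=2^s$. $\square$

\end{document}
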